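# Landau levels in quasicrystals beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tight-binding models of two-dimensional quasicrystals are studied as the magnetic flux $f$ goes to zero at fixed quasiperiodic modulation, a regime in which Landau level mixing cannot be neglected. For linearly repetitive tilings, including the Rauzy, octagonal and Penrose tilings, the exponent of the broadening law $w\sim f^\gamma$ is shown to satisfy $\gamma\ge1$. For Rauzy-type models with an extended zero-field ground state, we prove that each Landau level is isolated and has total width $O(f^{3/2})$. Its standard deviation is obtained exactly at this order. The amplitude is set by one zero-field vector, the dipole moment of a phason flip. The ground state is proved to be extended near the underlying periodic crystal and near the graph Laplacian of the tiling, which yields explicit models with $\gamma=3/2$.

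## I. Introduction

A magnetic field quantizes the spectrum of a two-dimensional electron into degenerate Landau levels (LLs). The way in which a solid lifts this degeneracy reflects its long-range order. In terms of the flux $f$ per plaquette, weak disorder gives a width proportional to $\sqrt f$ [1], whereas a periodic potential or lattice gives a width exponentially small in $1/f$ [2,3].

Quasicrystals are intermediate. After LLs had been observed in the Rauzy tiling [4], Fuchs, Mosseri and Vidal [5] found numerically that the standard deviation of the lowest level behaves as $f^\gamma$. They obtained $\gamma\simeq1.5$, $1$ and $0.95$ for the Rauzy, octagonal and Penrose tilings, with errors of about 10%, and left open the possibility of exponents below $1/2$. The same authors then related $\gamma$ to hyperuniformity for a free electron in a quasiperiodic potential of strength $V_0$, and found $3/2$ for a potential supported on the Rauzy vertices [6]. This is the closest earlier result. It is of first order in $V_0$ and requires $V_0$ to be much smaller than the LL spacing, so it does not reach $f\to0$ for any fixed Hamiltonian. Level mixing and the extension to tight-binding models are listed as open problems in Ref. [6].

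In the present paper, we take $f\to0$ with the tight-binding Hamiltonian fixed. We first show that $\gamma\ge1$ for the three tilings above. Our main result, Eq. (9), gives the asymptotic width of every LL in Rauzy-type models whose ground state is extended. We prove this property for two families of models. For the pure hopping model on the Rauzy tiling it is supported numerically [4,5], but is not proved here.

The idea is to compare two tilings that differ by dilute phason flips. Each flip acts on a LL as a dipole, and a crude knowledge of the wave functions then suffices to obtain the width. Comparing a solution with its translates is familiar from Gordon's argument in one dimension [7]. We also borrow correctors and the compactness method from homogenization theory [8–10].

Section II defines the models and Sec. III states the results. The existence and slope of LLs are derived in Sec. IV and their broadening in Sec. V. The remaining proofs are in the appendices.

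## II. Tight-binding models

### A. Rauzy-type Hamiltonians

We use coordinates in which the sites form $\mathbb Z^2$, and set $\hbar$ and the charge to 1. The field is $B=2\pi f>0$ and the magnetic length is $\ell=B^{-1/2}$. Site $x$ carries the phase $\theta+\alpha\cdot x\in\mathbb R/\mathbb Z$, and a function $F$ on the circle is identified with the lattice function $F(\theta+\alpha\cdot x)$. The Hamiltonian is

$$(H_\theta u)(x)=V(x)u(x)-\sum_\delta t_\delta(x)\,e^{-iB\,x\wedge\delta/2}\,u(x+\delta).\tag{1}$$

Here $\delta$ runs over a finite symmetric set containing the unit vectors. The real functions $V$ and $t_\delta\ge0$ are right-continuous step functions on the circle with jumps in $\alpha\cdot\mathbb Z^2$, and $t_{-\delta}(x+\delta)=t_\delta(x)$. We assume that neighbors in $\mathbb Z^2$ are always joined by a path of nonzero bonds of bounded length.

The slope $\alpha\in\mathbb R^2$ is badly approximable: for nonzero $x\in\mathbb Z^2$ and $m\in\mathbb Z$,

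$$\mathrm{dist}(\alpha\cdot x,\mathbb Z)\ge c|x|^{-2},\qquad \mathrm{dist}(m\alpha,\mathbb Z^2)\ge c|m|^{-1/2}.\tag{2}$$

These two conditions are equivalent, and they hold when $1,\alpha_1,\alpha_2$ span a cubic field. They imply that the phases in any disk of radius $R$ are $CR^{-2}$-dense [11].

For the commensurate Rauzy tiling [5,12], $\alpha_j=\rho^{-j}$ $(j=1,2,3)$ with $\rho$ the Tribonacci constant, and $\alpha=(\alpha_1,\alpha_2)$. The bond vectors are $\pm\delta_j$, with $\delta_1=(1,0)$, $\delta_2=(0,1)$ and $\delta_3=(-1,-1)$. We define $H^{(\eta)}$ by $V=0$ and

$$t_{\delta_j}=J_j\left[(1-\eta)(1-\alpha_j)+\eta\,\mathbf 1_{[0,1-\alpha_j)}\right],\qquad J_j>0.\tag{3}$$

For $J_j=1$, this is the model of Ref. [5] interpolating between a triangular lattice ($\eta=0$) and the tiling ($\eta=1$).

Throughout, $\Omega_R(z)$ is the disk of radius $R$ around $z$, and $\Omega_R=\Omega_R(0)$. Constants, including those implied by $\lesssim$, may depend on the model and on the LL index, but not on $f$ or $\theta$. The letter $\kappa$ denotes a positive exponent that may decrease from line to line.

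### B. Phason flips

The points $\alpha\cdot x$ with $|x|\le R$ cut the circle into half-open *$R$-arcs*, whose lengths are of order $R^{-2}$. Every disk of radius $C_0R$ therefore contains a site with its phase in any given $R$-arc.

Let $H^\pm$ be the limits of $H_\theta$ as $\theta\to0^\pm$. The finite matrix $W=H^+-H^-$ is the *phason flip*. For small $h>0$,

$$H_{\theta+h}-H_\theta=\sum_zW_z ,\tag{4}$$

where $z$ runs over the sites with phase in $[-h,0)$, and $W_z$ is $W$ magnetically translated to $z$. By Eq. (2), the flips are at least $ch^{-1/2}$ apart. Within a distance of that order from $z$, the operators $H_\theta$ and $H_{\theta+h}$ are translates of $H^-$ and $H^+$.

We call $F$ *regular* if it is bounded and its oscillation on every $R$-arc is $O(R^{-\kappa})$. Its average over any square of side $r$ is then $\int F\,d\theta+O(r^{-\kappa})$. Indeed, the Erdős–Turán inequality and Eq. (2) bound the discrepancy of the phases by $C\min_M(M^{-1}+M^{1/2}/r)\lesssim r^{-2/3}$. The averaging error is thus $O(R^{-\kappa}+R^2r^{-2/3})$ for every $R$.

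### C. Extended ground states

We call the model *extended* if, at $B=0$ and for some $\theta$, an equation $H_\theta\psi=E_0\psi$ has a solution lying between two positive constants. Appendix B shows that $\psi$ is then a regular function of the phase, so it gives a solution for every $\theta$. We normalize it by $\int\psi^2d\theta=1$.

Put $c_\delta(x)=t_\delta(x)\psi(x)\psi(x+\delta)$ and $\nabla^B_\delta v(x)=e^{-iBx\wedge\delta/2}v(x+\delta)-v(x)$, with $\nabla=\nabla^0$. Then

$$\langle\psi g,(H-E_0)\psi v\rangle=\mathcal E_B(g,v):=\tfrac12\sum_{x,\delta}c_\delta\,\overline{\nabla^B_\delta g}\;\nabla^B_\delta v .\tag{5}$$

In particular, $E_0$ is the bottom of the zero-field spectrum. We call $v$ *harmonic* where $Lv:=-\sum_\delta c_\delta\nabla_\delta v$ vanishes.

Two zero-field quantities govern the LLs. The first is the positive definite tensor $\sigma$ given by

$$k\cdot\sigma k=\inf_{\chi\in L^2}\ \tfrac12\sum_\delta\int c_\delta\,(k\cdot\delta+\nabla_\delta\chi)^2\,d\theta .\tag{6}$$

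The choice $\chi=0$ gives the quadratic dispersion relation proposed in Ref. [5], which is therefore an upper bound.

For the second, let $X^R$ be harmonic in $\Omega_R$ and equal to $x$ outside. The harmonic coordinates $X(x)=\lim_{R\to\infty}[X^R(x)-X^R(0)]$ exist (Appendix D). With superscripts referring to $H^\pm$, the *dipole moment of a flip* is the finite sum

$$d=\tfrac12\left(\langle X^+\psi^+,W\psi^-\rangle+\langle\psi^+,WX^-\psi^-\rangle\right)\in\mathbb R^2 .\tag{7}$$

## III. Landau levels in the zero-field limit

We work in the thermodynamic limit. As in Ref. [5], the states are ordered by energy and grouped into Landau bands $n=0,1,\dots$, each with $B/2\pi$ states per unit area. The standard deviation of the energies in band $n$ is $w_n$.

### A. General bound

A Hamiltonian on a Delone set is *linearly repetitive* if every patch of radius $R\ge1$, with its zero-field matrix elements, has a translated copy in every disk of radius $CR$. This holds for Eq. (1) by Sec. II B. It also holds for primitive self-similar tilings [13], hence for the octagonal and Penrose models, commensurate or not.

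**Result 1.** *Consider a linearly repetitive Hamiltonian of finite range with hopping amplitudes $t\ge0$, and let $E_0$ be the bottom of its zero-field spectrum. Bands $0,\dots,n$ lie in $[E_0,E_0+C(n+1)B]$. Hence $w_n=O(f)$.*

No exponent below 1 can thus be asymptotic in this class. The proof is in Appendix A.

### B. Effective mass and broadening

**Result 2.** *Let the model (1) be extended. For each fixed $n$ and all small $f$, the following hold.*

*(a) Band $n$ is separated from the rest of the spectrum by gaps. It lies within $O(f^{1+\kappa})$ of $E_0+\omega_n$, where*

$$\omega_n=4\pi f\sqrt{\det\sigma}\,\left(n+\tfrac12\right).\tag{8}$$

*(b) Its total width is $O(f^{3/2})$, and $w_n=\bar w_n+O(f^{3/2+\kappa})$ with*

$$\boxed{\ \bar w_n^2=\sum_{m\ne0}\ \sum_{p\in\mathbb Z^2}\left(\frac{d\cdot G}{2\pi m}\right)^2e^{-Y}L_n(Y)^2\ }\tag{9}$$

*Here $G=2\pi(m\alpha-p)$, $Y=G\cdot\sigma G/(4\pi f\sqrt{\det\sigma})$, and $L_n$ is the Laguerre polynomial.*

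*(c) One has $c|d|f^{3/2}\le\bar w_n\le C|d|f^{3/2}$, with positive constants depending only on $\alpha$, $n$ and ellipticity bounds for $\sigma$.*

Thus $\gamma=3/2$ if and only if $d\ne0$, for every level and every badly approximable slope. The modulation need not be weak.

### C. From periodic lattice to quasiperiodic tiling

**Result 3.** *Let $H^0+\lambda H^1$ be of the form (1) for small $\lambda\ge0$, and let $H^0$ have constant row sums at $B=0$. For small $\lambda$ the model is extended, and*

$$d=\lambda\sum_{x,y}x\,\langle x|W^1|y\rangle+o(\lambda),\tag{10}$$

*where $W^1$ is the flip of $H^1$.*

The allowed range of $\lambda$ does not depend on $f$. The proof is in Appendices B and E. We give two applications.

For the model (3), $W=-\eta\sum_jJ_j(|0\rangle\langle\delta_j|-|0\rangle\langle-\delta_j|+\text{h.c.})$, so that

$$d=-2\eta\sum_jJ_j\delta_j+o(\eta).$$

If the $J_j$ are not all equal, $\gamma=3/2$ for every small $\eta>0$. If they are equal, the linear term cancels and $\limsup_{f\to0}w_n/f^{3/2}=o(\eta)$. The law $w\sim\eta f^{3/2}$ suggested by the data of Ref. [5] therefore cannot hold asymptotically with a prefactor linear in $\eta$.

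The second example is far from any periodic lattice. Take unit hopping on the edges of the Rauzy tiling, and on-site energies equal to the coordination number, increased by $\lambda$ on threefold sites. These sites have phases in $[-\alpha_3,\alpha_3)$. Equation (10) gives $d=-2\lambda\delta_3+o(\lambda)$, so again $\gamma=3/2$.

| Model | Numerical $\gamma$ [5] | Proved here |
|---|---|---|
| Octagonal | 1 | $\gamma\ge1$ |
| Penrose | 0.95 | $\gamma\ge1$ |
| Rauzy, $\eta=1$ | 1.5 | $\gamma\ge1$; $\gamma\ge3/2$ if extended |
| Eq. (3), small $\eta$, equal $J_j$ | 1.5 | $\gamma\ge3/2$ |
| Eq. (3), small $\eta$, unequal $J_j$ | – | $\gamma=3/2$ |
| Rauzy with the above on-site energies, small $\lambda$ | – | $\gamma=3/2$ |

**Table I.** Here $\gamma\ge a$ means $w_n=O(f^a)$, and $\gamma=a$ means that $w_n/f^a$ stays between positive constants.

## IV. Effective mass of Landau levels

The goal of this section is to prove Result 2(a).

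### A. Continuum approximation

Let $D=\partial-\frac{iB}{2}(-x_2,x_1)$ and $H_c=-D\cdot\sigma D$ on $L^2(\mathbb R^2)$. The eigenvalues of $H_c$ are the $\omega_n$. For a lattice function $g$ and a smooth function $\varphi$, set

$$\|g\|_\ell^2=\|g\|^2+\ell^2\mathcal E_B(g,g),\qquad\|\varphi\|_*^2=\sum_{k\le6}\ell^{2k}\|D^k\varphi\|_{L^2}^2 .$$

Using ladder operators, $\|\varphi\|_*$ is equivalent to $\|(1+\ell^2H_c)^3\varphi\|_{L^2}$. Appendix C constructs a lattice function $\varphi^\sharp$ such that

$$\|\varphi^\sharp-\varphi\|\lesssim\ell^{-\kappa}\|\varphi\|_*,\qquad\big|\|\psi\varphi\|^2-\|\varphi\|^2_{L^2}\big|\lesssim\ell^{-\kappa}\|\varphi\|_*^2,\tag{11}$$

$$|\mathcal E_B(g,\varphi^\sharp)-\langle g,\psi^2H_c\varphi\rangle|\lesssim\ell^{-2-\kappa}\|g\|_\ell\|\varphi\|_* .\tag{12}$$

Let $u=\psi g$ be normalized, with $\|(H-E_0-E)u\|\le aB$, $a\le1$ and $0\le E\lesssim B$. Then $\|g\|_\ell\lesssim1$, and Eqs. (11) and (12) give, for every $\Phi$,

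$$|\langle u,\psi(H_c-E)\Phi\rangle|\lesssim B(a+\ell^{-\kappa})\|\Phi\|_* .\tag{13}$$

We smooth $g$ on the scale $r=\ell^{1-\varepsilon}$, using a bump function $\zeta$ of integral 1:

$$\varphi(y)=r^{-2}\sum_x\zeta\big((y-x)/r\big)\,e^{-iBy\wedge x/2}g(x).$$

Each derivative $D$ costs $O(1/r+Br)=O(1/r)$, so $\|\varphi\|_{L^2}\lesssim1$ and $\|\varphi\|_*\lesssim\ell^{6\varepsilon}$. Summing $\nabla^Bg$ along paths gives $\|\varphi-g\|\lesssim r/\ell+Br^2+1/r$. Hence $\langle u,\psi\varphi\rangle=1+o(1)$.

If $E_0+E$ is in the spectrum, $a$ can be taken arbitrarily small. Choosing $\Phi=(H_c-E)^{-1}\varphi$ in Eq. (13) gives $\min_n|E-\omega_n|\lesssim B\ell^{6\varepsilon-\kappa}$. For small $\varepsilon$, the low-energy spectrum therefore consists of clusters within $O(B\ell^{-\kappa})$ of the $E_0+\omega_n$.

### B. Degeneracy

Fix $n$. Let $P$ be the spectral projector of the $n$th cluster, and $\Pi$ the projector on the $n$th eigenspace $\mathcal L$ of $H_c$. For $\varphi\in\mathcal L$, define $I\varphi=\psi\varphi|_{\mathbb Z^2}$ and $A=PI$.

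Apply Eq. (12) with $\psi g=(H-E_0-\omega_n)^{-1}(1-P)\psi\varphi^\sharp$, for which $\|g\|_\ell\lesssim\ell^2\|(1-P)\psi\varphi^\sharp\|$. Together with Eq. (11), this gives

$$\|A-I\|\lesssim\ell^{-\kappa},\qquad A^*A=1+O(\ell^{-\kappa}).\tag{14}$$

Conversely, let $u\in\operatorname{Ran}P$ be normalized, and smooth it as above with a smaller $\varepsilon$. Equation (13) with $E=\omega_n$, $a\lesssim\ell^{-\kappa}$ and $\Phi=(H_c-\omega_n)^{-1}(1-\Pi)\varphi$ shows that $\langle u,A\Pi\varphi\rangle=1+o(1)$. Thus $A$ is onto, and $U=A(A^*A)^{-1/2}$ is unitary from $\mathcal L$ to $\operatorname{Ran}P$.

The magnetic translations $T_y\varphi(x)=e^{-iBy\wedge x/2}\varphi(x+y)$ commute with $D$. All the operators above are covariant: $T_yF_\theta T_y^{-1}=F_{\theta+\alpha\cdot y}$ for $y\in\mathbb Z^2$. Let $\tau$ be the $\theta$-averaged trace per unit cell, which computes the density of states. Summing the squared Hilbert–Schmidt norms of the blocks between cells gives $\tau(FF^*)=\tau(F^*F)$ for covariant $F$.

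Hence $\tau(P)=\tau(\Pi)=f$, and the $n$th cluster is exactly band $n$. Its density of states is that of $U^*HU$.

## V. Broadening of Landau levels

We now determine $U^*HU$, up to a constant, much more precisely than Eq. (12) would allow. Let $\bar E$ be the mean energy of the band and set

$$\Delta=\sup_\theta\|(H_\theta-\bar E)P_\theta\|,\qquad K_\theta=A_\theta^*(H_\theta-\bar E)A_\theta .$$

We write $\mathcal R$ for any term of norm $O(\ell^{-3-\kappa}+\ell^{-\kappa}\Delta)$.

### A. Response to dilute flips

Let $0\le h\le h_0=\ell^{-2+2\varepsilon}$, with $\varepsilon$ the small constant fixed in Appendix D. Primes refer to $\theta+h$.

At a site farther than $\ell^{1/2}$ from all flips, the two phases lie in the same $\ell^{1/2}$-arc, so $\psi'-\psi=O(\ell^{-\kappa})$. The other sites fill a fraction $O(h_0\ell)$ of any square of side $\ell$. Hence $\|A'-A\|\lesssim\ell^{-\kappa}$. In the identity

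$$K'-K=A'^*(H'-H)A+A'^*(H'-\bar E)(A'-A)+(A'-A)^*(H-\bar E)A,\tag{15}$$

the last two terms are therefore $O(\ell^{-\kappa}\Delta)$. They are small compared with the unknown width itself.

The first term involves only the flips. Appendix D shows that, for normalized $\varphi\in\mathcal L$,

$$\operatorname{Re}\langle A'\varphi,(H'-H)A\varphi\rangle=\sum_zd\cdot\partial|\varphi|^2(z)+O(\ell^{-3-\kappa}).\tag{16}$$

Let $s(\theta)=\{\theta\}-\frac12$ be the sawtooth function, and define $Q_\theta$ on $\mathcal L$ by

$$\langle\varphi,Q_\theta\varphi\rangle=-\sum_xs(\theta+\alpha\cdot x)\;d\cdot\partial|\varphi|^2(x).\tag{17}$$

The difference $s'-s$ equals $h-1$ on the flips and $h$ elsewhere. Since $\|\partial^k|\varphi|^2\|_{L^1}\lesssim\ell^{-k}$, Poisson summation shows that $\sum_x\partial|\varphi|^2(x)$ is smaller than any power of $1/\ell$. Thus $Q'-Q$ reproduces the sum in Eq. (16), and $Z=K-Q$ satisfies

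$$Z_{\theta+h}-Z_\theta=\mathcal R\qquad(0\le h\le h_0).\tag{18}$$

### B. Absence of slow harmonics

We next show that $Z_\theta$ cannot vary slowly with $\theta$ either. The reason is that, for real $y$ and every $k$,

$$\|\partial_y^k(T_y^{-1}Z_\theta T_y)\|\le C_k\ell^{-k}.\tag{19}$$

For $Q$, this follows from Eq. (17). For $K=I^*(H-\bar E)PI$, it suffices to work at $y=0$. Write $T_y=e^{iq\cdot x}e^{y\cdot D}$ with $q\cdot x=Bx\wedge y$. Each derivative of $e^{y\cdot D}$ on $\mathcal L$ costs $1/\ell$.

By Eq. (5), for complex $|q|\le1/\ell$, the form $e^{-iq\cdot x}He^{iq\cdot x}-H$ is bounded by $C|q|\ell$ relative to $H-E_0+B$. Integrate the resolvent over a circle of radius of order $B$ around the band. This shows that $e^{-iq\cdot x}(H-\bar E)Pe^{iq\cdot x}$ is analytic and $O(B)$ for $|q|\le c/\ell$, that is, for $|y|\le c\ell$. Cauchy's estimates give Eq. (19).

Let $\hat Z_m$ be the Fourier coefficients of $Z_\theta$. Covariance gives $T_y\hat Z_mT_y^{-1}=e^{2\pi im\alpha\cdot y}\hat Z_m$ for $y\in\mathbb Z^2$. Taking a $k$th finite difference along a unit vector, and using Eqs. (2) and (19), we get

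$$\|\hat Z_m\|\le C_k\,(|m|/\ell^2)^{k/2}\qquad(m\ne0).\tag{20}$$

For $m=0$, the function $T_y\hat Z_0T_y^{-1}$ is $\mathbb Z^2$-periodic. By Eq. (19), it equals its average up to $O(\ell^{-k})$. This average is a scalar, because the $T_y$ act irreducibly on $\mathcal L$.

Define $\mathcal S_hZ_\theta=\int_0^1\zeta(t)Z_{\theta+th}\,dt$, with $\zeta$ a smooth bump of integral 1. This multiplies $\hat Z_m$ by a rapidly decreasing function of $mh$. By Eq. (20), the nonzero harmonics contribute $O(h_0^{-1}\ell^{-k\varepsilon})$ to $\mathcal S_{h_0}Z$, for every $k$. By Eq. (18), $Z=\mathcal S_{h_0}Z+\mathcal R$.

Hence $Z$ is a scalar up to $\mathcal R$, and Eq. (14) gives $U^*(H-\bar E)U=Q+\text{const}+\mathcal R$. Both $U^*(H-\bar E)U$ and $Q$ have zero trace $\tau$, so

$$U^*(H-\bar E)U=Q+\mathcal R.\tag{21}$$

### C. Width of the band

The Fourier coefficients of $s$ are $i/(2\pi m)$ for $m\ne0$. Poisson summation gives $\hat Q_0=0$ and

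$$\hat Q_m=-\sum_p\frac{d\cdot G}{2\pi m}\,\Pi e^{iG\cdot x}\Pi .$$

As in the first-order theory [2,6], $\Pi e^{iG\cdot x}\Pi$ is a magnetic translation multiplied by $e^{-Y/2}L_n(Y)$. In $\tau(Q^2)$, cross terms with different $m$ vanish on averaging over $\theta$. Those with different $p$ vanish on integrating over the unit cell. Thus $\tau(Q^2)/f=\bar w_n^2$.

The points $(\mu,q)=(m/\ell^2,\ell G)$ form a lattice in $\mathbb R^3$ of covolume $4\pi^2$. By Eq. (2), $|\mu||q|^2\ge c$ when $m\ne0$. These lattices are therefore uniformly discrete as $\ell\to\infty$, and by Minkowski's second theorem their covering radii are bounded. In these variables,

$$\bar w_n^2=\ell^{-6}\sum_{\mu\neq0}\left(\frac{d\cdot q}{2\pi\mu}\right)^2e^{-Y}L_n(Y)^2,\qquad Y=\frac{q\cdot\sigma q}{2\sqrt{\det\sigma}} .$$

Using $|\mu|^{-1}\lesssim|q|^2$ for $|\mu|\le1$, the sum is at most $C|d|^2$. For a lower bound, take a fixed closed ball, larger than the covering radius, that avoids the zeros of $\mu$, $d\cdot q$ and $L_n(Y)$. It contains a lattice point, which contributes at least $c|d|^2$. This proves Result 2(c).

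The same counting bounds the absolutely convergent series for $\mathcal S_{\ell^{-2}}Q$ by $C\ell^{-3}$. Moreover, $\|Q-\mathcal S_{\ell^{-2}}Q\|\lesssim\ell^{-3}$, because the flips involved are at least $c\ell$ apart. Hence $\|Q\|\lesssim\ell^{-3}$.

Equation (21) now gives $\Delta\le C\ell^{-3}+C\ell^{-\kappa}\Delta$. It follows that $\Delta\lesssim\ell^{-3}$ and $\mathcal R=O(\ell^{-3-\kappa})$. The triangle inequality for the norm $[\tau(F^*F)/f]^{1/2}$ yields $|w_n-\bar w_n|\lesssim\ell^{-3-\kappa}$, which proves Result 2(b).

## VI. Conclusion

In a Rauzy-type quasicrystal with an extended ground state, each Landau band is unitarily equivalent, up to a constant and an error $O(f^{3/2+\kappa})$, to a continuum LL in the potential of an array of dipoles. At order $f^{3/2}$, level mixing and the microscopic details affect the width only through $\sigma$ and $d$. The exponent has a simple origin. On the scale of a cyclotron orbit, different regions of the tiling differ by about one flip, and a dipole shifts the energy of the orbit by $d/\ell^3$.

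Three questions remain. We have not proved that the pure hopping model on the Rauzy tiling is extended. We have not proved that $d\ne0$ in the model (3) with equal $J_j$. Both are now zero-field problems. Finally, for the octagonal and Penrose tilings, whose ground states appear to be critical [5,14], we have proved only the bound $\gamma\ge1$.

## Appendix A: Linearly repetitive tilings

Write $H(B)$ for the Hamiltonian in the field $B$. Since $t\ge0$, one has $\langle u,H(B)u\rangle\ge\langle|u|,H(0)|u|\rangle\ge E_0\|u\|^2$. This is the lower bound in Result 1.

For the upper bound, take a partition of unity $\sum_j\zeta_j^2=1$, with each $\zeta_j$ supported in a disk of radius $R$, bounded overlaps and gradients $O(1/R)$. The standard localization identity gives

$$\sum_j\langle\zeta_ju,H(0)\zeta_ju\rangle\le\langle u,H(0)u\rangle+CR^{-2}\|u\|^2 .$$

Hence some real normalized state, supported in a disk of radius $R$, has energy at most $E_0+CR^{-2}$. In the symmetric gauge centered on this disk, the Peierls phases are $O(BR)$. They enter the energy of a real state through their cosines, and so add $O(B^2R^2)$.

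Linear repetitivity provides copies of this state, with no bonds between them, at density at least $cR^{-2}$. Choose $cR^{-2}=(n+1)B$ and apply the min–max principle. If this choice requires $R<1$, the claim already follows from the boundedness of $H$.

## Appendix B: Zero-field ground state

Besides the maximum principle and the Poincaré and Caccioppoli inequalities, we use two facts. Both hold uniformly for bounded symmetric finite-range conductances that are bounded below along the connecting paths of Sec. II A.

1. There is $\nu>0$ such that a function harmonic in $\Omega_R$, with $R$ larger than the range, satisfies $\operatorname{osc}_{\Omega_r}v\le C(r/R)^\nu\operatorname{osc}_{\Omega_{2R}}v$ for $1\le r\le R$. This is the discrete De Giorgi–Nash theorem [15].
2. The Dirichlet Green function of $\Omega_R$ is $O(\log R)$, by comparison of effective resistances with those of $\mathbb Z^2$.

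Let $\Theta=\operatorname{osc}\log\psi$. Constants below depend on $\psi$ only through an upper bound for $\Theta$.

### 1. Neutrality of a flip

Limits of translates of $\psi$ give solutions $\psi^\pm$ for $H^\pm$ with the same bounds. For any such pair,

$$\langle\psi^+,W\psi^-\rangle=0.\tag{B1}$$

To see this, build $L$ from $\psi^-$. The ratio $v=\psi^+/\psi^-$ is bounded, and $Lv=-\psi^-W\psi^+$ has finite support. In two dimensions there are finitely supported cutoffs $\zeta$, equal to 1 on growing disks, with $\|\nabla\zeta\|\to0$. The identity

$$\mathcal E_0(\zeta v,\zeta v)=\langle\zeta^2v,Lv\rangle+\tfrac12\sum_{x,\delta} c_\delta\,v(x)v(x+\delta)(\nabla_\delta\zeta)^2$$

shows that $v$ has finite energy. Hence $\sum_xLv=\mathcal E_0(\zeta,v)\to0$.

### 2. Regularity

We claim that, if the phases of $x$ and $x'$ lie in the same $R$-arc,

$$|\log\psi(x)-\log\psi(x')|\lesssim\Theta R^{-\kappa}.\tag{B2}$$

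We may assume that $R$ is large. Suppose first that $x=0$, that $|x'|\lesssim R$, and that the phase of $x'$ exceeds that of $x$ by $h\lesssim R^{-2}$. Put $\psi'=\psi(\cdot+x')$ and $v=\psi'/\psi=1+O(\Theta)$. Then

$$Lv=\sum_zg_z,\qquad g_z=-\psi W_z\psi' .$$

Each $g_z$ is $O(\Theta)$, since it is a restriction of $Lv$. The flips are at least $cR$ apart and satisfy $|z|>R$.

In $\Omega_{cR}(z)$, the ratios of $\psi$ and $\psi'$ to the translates of $\psi^-$ and $\psi^+$ are harmonic for the corresponding conductances. By fact 1, they are constant on the support of $W_z$ up to $O(\Theta R^{-\nu})$. Equation (B1) then gives $\sum_xg_z(x)=O(\Theta R^{-\nu})$.

Let $k=R^{\nu/8}$, and let $\mathcal G$ be the Green function of $\Omega_{4kR}$. For $|z|\le3kR$ and $|x-z|\ge\sqrt R$, facts 1 and 2 applied to $\mathcal G(x,\cdot)$ give

$$|\mathcal Gg_z(x)|\lesssim\Theta R^{-\nu/2}\log R .$$

There are $O(k^2)$ such flips. The function $v_0=v-\sum_{|z|\le3kR}\mathcal Gg_z$ is harmonic in $\Omega_{5kR/2}$, and equals $v+O(\Theta R^{-\kappa})$ outside the disks $\Omega_{\sqrt R}(z)$. By the maximum principle in these disks, $v_0=1+O(\Theta)$ throughout $\Omega_{2kR}$. Its oscillation on $\Omega_{\sqrt kR}$ is therefore $O(\Theta k^{-\nu/2})$.

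Thus $\log v=\log v(0)+O(\Theta R^{-\kappa})$ on $\Omega_{\sqrt kR}$, except on a fraction $O(1/R)$ of the sites. On the other hand, the mean of $\log v=\log\psi(\cdot+x')-\log\psi$ over this disk is a boundary term of size $O(\Theta/\sqrt k)$. Hence $|\log v(0)|\lesssim\Theta R^{-\kappa}$.

For general $x'$, set $x_0=x$. Choose $x_{j+1}$ within $2^{j+1}C_0R$ of $x_j$, with its phase in the $2^{j+1}R$-arc of $x'$. For large $j$, $|x_j-x'|\lesssim2^jR$, and one last step reaches $x'$. The bounds for the successive steps form a geometric series, which proves Eq. (B2). Taking right limits extends $\psi$ to a regular function on the circle.

### 3. Existence for small $\lambda$

By Dirichlet's theorem, there are rational slopes $\alpha'$ with arbitrarily large least denominator $N$ and $|\alpha'-\alpha|\lesssim N^{-3/2}$. Moving each jump of the coefficients from $\alpha\cdot y$ to $\alpha'\cdot y$ defines a periodic approximant with $N$ sites per cell. Its positive periodic Perron–Frobenius vector $\psi$ is continuous in $\lambda$, and $\Theta=0$ at $\lambda=0$.

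If $\Theta\le1$, Eq. (B2) holds for the approximant when $R\le c\sqrt N$, uniformly in $N$ and $\lambda$. Three points need checking.

* The geometric facts of Sec. II B persist at these scales, because $R|\alpha'-\alpha|\ll R^{-2}$.
* The operators $H^\pm$ are translates of each other and differ by one flip per cell. Summing $Lv$ over a cell gives Eq. (B1).
* The period lattice has index $N$ and no nonzero vector shorter than $c\sqrt N$, so its covering radius is $O(\sqrt N)$. The chain $x_j$ can therefore end, when $2^jR$ is of order $\sqrt N$, on a periodic image of $x'$.

Fix $R$ so large that the bound in Eq. (B2) is at most $\Theta/4$. Since $\Omega_{C_0R}$ meets every $R$-arc, $\Theta\le2\operatorname{osc}_{\Omega_{C_0R}}\log\psi$.

Let $L^0$ be $H^0$ minus its row sum, and normalize $\max\psi=1$. Then $L^0\psi=O(\lambda)$ pointwise. Facts 1 and 2 in a larger disk $\Omega_{R'}$ give

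$$\Theta\le C(R/R')^\nu\,\Theta+C\lambda R'^3 .$$

Fixing $R'$ large, we find that $\Theta\le1$ implies $\Theta\le C'\lambda$. By continuity in $\lambda$, this bound holds for all small $\lambda$, uniformly in $N$. Letting $N\to\infty$ along a subsequence, at a phase $\theta\notin\alpha\cdot\mathbb Z^2$, shows that the model is extended with $\Theta\lesssim\lambda$.

## Appendix C: Continuum limit

### 1. Approximate correctors

Let $\mathcal P$ be the $L^2$ closure of the gradient fields $(\nabla_\delta\chi)_\delta$ on the circle, and $\Gamma$ the orthogonal projector on it. By connectivity, multiplication by $c=(c_\delta)$ is coercive on $\mathcal P$. There is thus a unique vector-valued field $\xi$, with $\xi_\delta-\delta$ in $\mathcal P$, such that $j=c\,\xi\perp\mathcal P$. It satisfies

$$j_{-\delta}(x+\delta)=-j_\delta(x),\qquad\sum_\delta j_\delta=0,\qquad\sigma=\tfrac12\sum_\delta\int\delta\otimes j_\delta\,d\theta .$$

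Meyers' argument [16] shows that $\xi\in L^p$ for some $p>2$. Indeed, $\Gamma$ is a matrix of discrete second-order Riesz transforms, bounded on $L^4$ by the Marcinkiewicz multiplier theorem and transference [17]. For small $a>0$, the operator $\Gamma-a\Gamma c\Gamma$ is a strict contraction on $L^2$. By interpolation it is one on some $L^p$ with $p>2$, and $\xi$ is given by its Neumann series.

Coercivity, Hölder's inequality and the regularity of $c$ now give

$$\|\xi(\cdot+h)-\xi\|_2\lesssim\|(c(\cdot+h)-c)\,\xi\|_2\lesssim h^\kappa,$$

and likewise for $j$. The Fourier truncations $\xi^M,j^M$ to $|m|\le M$ are therefore accurate to $O(M^{-\kappa})$ in $L^2$. By Eq. (2) and the Cauchy–Schwarz inequality, $\xi^M_\delta=\delta+\nabla_\delta\chi$ with $|\chi|\lesssim M$. Write

$$c_\delta(\delta+\nabla_\delta\chi)=j^M_\delta+\mathsf r_\delta .\tag{C1}$$

The function $|\mathsf r|^2$ has integral $O(M^{-\kappa})$ and is regular with constants $O(M^2)$. Given a scale $\ell$, take for $M$ a sufficiently small power of $\ell$. By Sec. II B, the mean of $|\mathsf r|^2$ over every square of side $\ell$ is then $O(\ell^{-\kappa})$. The same holds for the squared difference between $\psi^2$ and its truncation.

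### 2. Proof of Eqs. (11) and (12)

The argument works for any $0\le B\le\ell^{-2}$. By connectivity, $\ell\|\nabla^B_\delta g\|\lesssim\|g\|_\ell$ for all $\delta$. The Sobolev inequality on squares of side $\ell$ gives

$$\sum_{\text{squares}}\ell^2\sup|D^k\varphi|^2\lesssim\ell^{-2k}\|\varphi\|_*^2\qquad(k\le4).$$

Set $\varphi^\sharp=\varphi+\chi\cdot D\varphi$, which gives the first part of Eq. (11). Since $\nabla^B_\delta=e^{\delta\cdot D}-1$, Taylor's formula and Eq. (C1) give

$$c_\delta\nabla^B_\delta\varphi^\sharp=j^M_\delta\cdot D\varphi+\mathsf r_\delta\cdot D\varphi+O(M|D^2\varphi|),$$

where remainders involve suprema over bounded neighborhoods. The last two terms contribute within the error of Eq. (12). After summation by parts, the first contributes

$$-\tfrac12\Big\langle g,\sum_\delta j^M_\delta\cdot(e^{\delta\cdot D}+1)D\varphi\Big\rangle=-\Big\langle g,\sum_{a,b}S_{ab}D_aD_b\varphi+O(M|D^3\varphi|)\Big\rangle .$$

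Here we used $\sum_\delta j^M_\delta=0$, and $S=\frac12\sum_\delta\delta\otimes j^M_\delta$ has mean $\sigma$.

By Eq. (2), a trigonometric polynomial of degree $M$, zero mean and bounded $L^2$ norm is a sum of lattice differences of functions of size $O(M)$. One more summation by parts therefore replaces $S$ by $\sigma$, at a cost $O(M\ell^{-3})\|g\|_\ell\|\varphi\|_*$. This proves Eq. (12) with 1 in place of $\psi^2$.

The same step, applied to the truncation of $\psi^2-1$, restores the weight $\psi^2$. Combined with the comparison of a Riemann sum with its integral, it also proves the second part of Eq. (11).

## Appendix D: Matrix element of a flip

### 1. Local expansion at zero field

Let $\mathcal O(r)=\min_ar^{-1}\|v-a\|_{\Omega_r}$. Suppose that

$$|\mathcal E_0(g,v)|\le\Lambda r^2\|\nabla g\|\quad\text{for all }g\text{ supported in }\Omega_r,\ 1\le r\le R.\tag{D1}$$

Then, for every $\varepsilon'\in(0,1)$,

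$$\mathcal O(r)\lesssim(r/R)^{1-\varepsilon'}\,[\mathcal O(R)+\Lambda R^2].\tag{D2}$$

We use the compactness method of Ref. [9]. Consider harmonic functions on disks of radii $r\to\infty$, at arbitrary phases, with zero mean and $\mathcal O(r)=1$. By Caccioppoli's inequality, their rescalings are precompact in $L^2_{\rm loc}$. Equation (12), with $B=0$, $\ell=r$, weight 1 and compactly supported $\varphi$, shows that every limit solves $\partial\cdot\sigma\partial v=0$. Such limits obey a uniform interior Lipschitz bound.

Hence, for a small fixed $\vartheta$ and all large $r$, harmonic functions satisfy $\mathcal O(\vartheta r)\le\vartheta^{1-\varepsilon'}\mathcal O(r)$. Under Eq. (D1), replacing $v$ by its harmonic extension in $\Omega_r$ changes both sides by $O(\Lambda r^2)$. Iteration gives Eq. (D2).

Next use Eq. (C1) at scale $R$. Since $j^M$ is divergence free, the energy and Poincaré inequalities show that $x+\chi$ differs from its harmonic extension in $\Omega_R$ by $O(R^{1-\kappa})$ in root mean square. By the maximum principle, this extension is $X^R+O(M)$. Thus $R^{-1}\|X^R-x\|_{\Omega_R}\lesssim R^{1-\kappa}$.

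Applying Eq. (D2) to $X^{R'}-X^R$, for $R\le R'\le2R$, shows that $X^R(y)-X^R(0)$ converges at rate $R^{-\kappa}$ for bounded $y$, uniformly in $\theta$. In particular, $X$ exists and has one-sided limits in $\theta$.

Applying Eq. (D2) to $v-b\cdot X^R$ gives, for bounded $y$ and any $a$ and $b$,

$$|v(y)-v(0)-b\cdot X(y)|\lesssim R^{\varepsilon'-1}\big[R^{-1}\|v-a-b\cdot x\|_{\Omega_R}+\Lambda R^2\big]+|b|R^{-\kappa}.\tag{D3}$$

Summing Eq. (D2) over dyadic radii also gives

$$|v(0)-a|\lesssim R^{-1}\|v-a\|_{\Omega_R}+\Lambda R^2 .\tag{D4}$$

### 2. Proof of Eq. (16)

Choose $\varepsilon>0$ much smaller than all the exponents $\kappa$ obtained in Sec. IV and in the appendices so far. Set $R=\ell^{1-3\varepsilon}$ and $R_1=c\ell^{1-\varepsilon}$, with $c$ so small that the disks $\Omega_{3R_1}(z)$ around the flips are disjoint. The *size* of a quantity attached to the flips means its $l^2$ norm over $z$.

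Let $u=A\varphi$, $a_z=\varphi(z)$ and $b_z=D\varphi(z)$. By the Sobolev inequality, $\sup_{\Omega_{R_1}(z)}|D^k\varphi|$ has size $O(\ell^{-k}/R_1)$. Thus $a_z$ and $b_z$ have sizes $O(\ell^{-1+\varepsilon})$ and $O(\ell^{-2+\varepsilon})$.

On the lattice, the resistance bound in two dimensions and $|\nabla|g||\le|\nabla^Bg|$ give

$$\sup_{\Omega_{R_1}}|g|^2\lesssim\log\ell\,\big(R_1^{-2}\|g\|^2_{\Omega_{2R_1}}+\|\nabla^Bg\|^2_{\Omega_{2R_1}}\big).$$

Apply this to $u/\psi$ and $(H-E_0)u/\psi$, whose numerators both lie in $\operatorname{Ran}P$. It shows that

$$\Lambda_z=\sup_{\Omega_{R_1}(z)}\big(B|u|+|(H-E_0)u|\big)$$

has size $O(\ell^{-2}R_1^{-1}\log\ell)$.

Put $v=T_zu/\psi^-$ and use the conductances of $H^-$. In $\Omega_r$ with $r\le R$, the Peierls phases are $O(Br)$. For $g$ supported there,

$$|\mathcal E_0(g,v)|\le|\mathcal E_B(g,v)|+CBr\big(\|\nabla g\|\,\|v\|+\|g\|\,\|\nabla^Bv\|\big),$$

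with norms taken over a bounded neighborhood of $\Omega_r$. Now use Eq. (5), the Poincaré inequality $\|g\|\lesssim r\|\nabla g\|$, and Caccioppoli's inequality $\|\nabla^Bv\|\lesssim\sup|u|+r^2\sup|(H-E_0)u|$. Since $Br^2\le1$, they give Eq. (D1) with $\Lambda\lesssim\Lambda_z$.

We have $T_z\varphi(y)=(e^{y\cdot D}\varphi)(z)$. Equation (14), the regularity of $\psi$ and Taylor's formula then show that $R^{-1}\|v-a_z-b_z\cdot y\|_{\Omega_R}$ has size

$$O\big(\ell^{-\kappa}/R+R^2\ell^{-2}/R_1\big)=O(\ell^{-1-5\varepsilon}).$$

Equations (D3) and (D4), with $\varepsilon'=\varepsilon/4$, give on the support of $W$

$$v(y)=v(0)+b_z\cdot X^-(y)+O(\ell^{-2-3\varepsilon/2}),\qquad v(0)=a_z+O(\ell^{-1-2\varepsilon}),$$

where the errors are sizes. The same expansion holds for $v'=T_zA'\varphi/\psi^+$, with $X^+$ and the same $a_z,b_z$.

Insert these expansions in $\sum_z\langle\psi^+v',W\psi^-v\rangle$. Dropping the Peierls phases in $W$ and the terms quadratic in $b_z$ costs $O(\ell^{-4+2\varepsilon})$. The term proportional to $\overline{v'(0)}\,v(0)$ then vanishes exactly by Eq. (B1). By the Cauchy–Schwarz inequality, what remains is

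$$\sum_z\Big[\bar a_z\,b_z\cdot\langle\psi^+,WX^-\psi^-\rangle+a_z\,\bar b_z\cdot\langle X^+\psi^+,W\psi^-\rangle\Big]+O(\ell^{-3-\varepsilon/2}).$$

Since $2\operatorname{Re}(\bar a_zb_z)=\partial|\varphi|^2(z)$, taking the real part gives Eq. (16).

## Appendix E: Dipole moment at small coupling

We first note that $\nabla_\delta X=\xi_\delta$ for almost every $\theta$. Indeed, $\xi$ is almost surely the gradient of a harmonic function $v$. By Appendix C and Poincaré's inequality, $\min_aR^{-1}\|v-a-x\|_{\Omega_R}$ is $O(R^{1-\kappa})$ in $L^2(d\theta)$. Equation (D3) then gives $v-v(0)=X$.

In the setting of Result 3, write $\psi=1+\lambda g_\lambda$. By Appendix B, the $g_\lambda$ are uniformly regular. Any sequence $\lambda\to0$ therefore has a subsequence along which they converge uniformly to a regular function $g$. It satisfies $L^0g=-V^1$, where $V^1$ is the row sum of $H^1$ minus its mean.

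The estimates of Appendices C and D are uniform for small $\lambda$, so $X^\pm$ tend to the harmonic coordinates of $H^0$. From now on, $X$, $\xi$ and $t$ refer to $H^0$, and $[F]=F^+-F^-$. Since $W^0$ annihilates constants,

$$\lambda^{-1}\langle X_\lambda^+\psi^+,W\psi^-\rangle\to\langle X^+,W^0g^-+[V^1]\rangle .\tag{E1}$$

The step function $V^1$ is a finite combination of the functions $s(\theta+\alpha\cdot y)$, with coefficients summing to zero. Telescoping along lattice paths gives $V^1=\sum_\delta F_\delta$, where $F_{-\delta}(x+\delta)=-F_\delta(x)$ and each $F_\delta$ is a finite combination of shifted sawtooth functions. By periodicity, the slope of $F_\delta$ between its jumps is $-\sum_y[F_\delta](y)$.

The current $t\nabla g-F$ is divergence free, hence orthogonal to $\mathcal P$. Let primes denote a shift of $\theta$ by $h$. The increment of this current has zero mean, so it is orthogonal to $\xi'$. Also $t'\xi'\perp\nabla(g'-g)$. Subtracting the two relations gives

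$$\sum_\delta\int\xi'_\delta\,\big\{(t'_\delta-t_\delta)\nabla_\delta g-(F'_\delta-F_\delta)\big\}\,d\theta=0 .$$

Divide by $h$ and let $h\to0^+$. Since $\int\xi_\delta\,d\theta=\delta$, we obtain

$$\sum_{y,\delta}\nabla_\delta X^+\,\big([t_\delta]\nabla_\delta g^--[F_\delta]\big)=-\sum_{y,\delta}\delta\,[F_\delta].$$

After summation by parts, this reads

$$\langle X^+,W^0g^-+[V^1]\rangle=\sum_yy\,[V^1](y).$$

The limit in Eq. (E1) is thus independent of the subsequence. Taking $h\to0^-$ gives the same limit for the second term of Eq. (7). Since $[V^1]$ is the row sum of $W^1$, Eq. (10) follows.
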